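\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\title[Mass thresholds for doubly nonlinear ground states]{A short proof of the mass thresholds for doubly nonlinear Schr\"odinger ground states on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boni and Dovetta on mass thresholds for Schr\"odinger ground states with a standard and a pointwise focusing nonlinearity, on graphs with at least three half--lines and no vertex of degree less than three. The proof completes a square on each edge. It needs no rearrangements, no results on star graphs and no Assumption (H). One of the four assertions of the theorem turns out to require a correction: non--existence at large masses can fail if a loop is attached to a vertex of degree four. We prove this assertion for all the other graphs in the original statement, and show that every graph with such a loop violates it once the loop is short enough.
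\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the minimization of the energy
\[
F_{p,q}(u,\G)=E(u,\G)-\frac1q\sum_{\vv\in V}|u(\vv)|^q,\qquad
E(u,\G)=\frac12\int_\G|u'|^2\,dx-\frac1p\int_\G|u|^p\,dx,
\]
on the set $H^1_\mu(\G)=\{u\in H^1(\G):\|u\|_2^2=\mu\}$ of functions of mass $\mu>0$, with
\[
2<p<6,\qquad 2<q<4.
\]
By a non--compact graph $\G$ we mean a connected metric graph with finitely many edges, at least one of which is a half--line. Its vertex set $V$ contains no points at infinity. As in \cite{AST15}, multiple edges and loops are allowed, and a loop contributes $2$ to the degree of its vertex. We write $\F_{p,q}(\mu,\G)$ for the infimum, and call any minimizer a ground state at mass $\mu$.

For the energy $E$ alone, the problem was studied by Adami, Serra and Tilli \cite{AST15,AST16} (see \cite{KNP} for a survey). They showed that, apart from the line and the towers of bubbles, there are no ground states on graphs satisfying
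\[
\text{(H)\qquad through each point of $\G$ there passes a trail containing two half--lines.}
\]
The functional $F_{p,q}$ was considered on the line in \cite{BD21} and on star graphs in \cite{ABD}, where the dividing role of the exponent $q=\frac p2+1$ emerged. For later work on point nonlinearities on graphs, see \cite{BBDT,BDS}.

General graphs with half--lines were treated by Boni and Dovetta. Their main result \cite[Theorem 1.1]{BD} is the statement below, with (H) among the hypotheses and without the condition
\[
\text{(L)\qquad every vertex carrying a loop has degree at least $5$.}
\]

\begin{theorem}\label{thm:main}
Let $\G$ be a non--compact graph with at least $3$ half--lines, whose vertices all have degree at least $3$. There are $0<\underline\mu\le\overline\mu$, depending on $p,q,\G$, such that
\begin{itemize}
\item[(i)] if $q<\frac p2+1$, ground states exist for $\mu<\underline\mu$ and, provided {\rm(L)} holds, do not exist for $\mu>\overline\mu$;
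\item[(ii)] if $q>\frac p2+1$, ground states exist for $\mu>\overline\mu$ and do not exist for $\mu<\underline\mu$.
\end{itemize}
\end{theorem}

Under (H) no loop is attached to a vertex of degree $3$, because a trail through the loop would have to use the remaining edge twice. So, among the graphs of \cite{BD}, condition (L) excludes only those with a loop at a vertex of degree $4$. This exclusion cannot be removed.

\begin{theorem}\label{thm:loop}
Let $\G$ be a non--compact graph with a loop of length $L$ at a vertex of degree $4$. If the other two edges at this vertex have length at least $3L/2$, then, for all $p,q$, ground states exist at every sufficiently large mass.
\end{theorem}

For example, join two vertices $\vv,\ww$ by an edge of length $3$. Attach a half--line and a loop of length $2$ to $\vv$, and two half--lines to $\ww$. This graph satisfies (H), has three half--lines, and its vertices have degrees $4$ and $3$. By Theorem \ref{thm:loop}, \emph{the non--existence assertion of \cite[Theorem 1.1(i)]{BD} is false for it}. The gap is in Step 1 of the proof of \cite[Proposition 4.3]{BD}, which picks an edge at a given vertex outside a given trail. In the example, a trail through the loop uses every edge at $\vv$.

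Since any loop can be shortened, (L) is the exact topological condition: a graph as in \cite[Theorem 1.1]{BD} satisfies the conclusion of (i) for all choices of its edge lengths if and only if (L) holds. We do not decide what happens at large masses when $q<\frac p2+1$ and all the loops at vertices of degree $4$ are too long for Theorem \ref{thm:loop}.

Let us describe the proof of Theorem \ref{thm:main}. As in \cite{BD}, non--existence comes from bounding $E$ from below by the soliton energy plus a remainder. There the remainder is obtained from rescaled sequences of ground states, which are rearranged onto a star graph and compared with the results of \cite{ABD}. Here we estimate it directly. If $u\ge0$ has maximum $M$ and largest vertex value $m$, the remainder is at least a constant times $M^{p/2-1}m^2$, while the vertex term is at most a constant times $M^{q-2}m^2$. A comparison of the two powers of $M$ then ends the proof.

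The tool is the completion of the square of Bogomol'nyi \cite{Bo} and Modica--Mortola \cite{MM}. Its use with the maximum of $u$ as a parameter is essentially Sz.-Nagy's proof \cite{Na} of the sharp Gagliardo--Nirenberg inequality on the line. It replaces the counting of preimages in the rearrangement arguments of \cite{AST15}. What we add is the edge--by--edge estimate of the remainder in Lemmas \ref{lem:small}--\ref{lem:large}. The existence criterion (Proposition \ref{prop:crit}) is that of \cite{ABD,BD}, modelled on \cite{AST16}, and we include a proof. Truncated solitons, which give Theorem \ref{thm:loop}, are used in \cite{BD} at vertices of degree $2$. Loops incident to two edges were singled out in \cite{BMP}, for the cubic equation without vertex terms.

Section \ref{sec:prel} sets up the energy identity and the existence criterion. Sections \ref{sec:ex} and \ref{sec:nonex} prove the two halves of Theorem \ref{thm:main}, and Section \ref{sec:metr} proves Theorem \ref{thm:loop}.

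\smallskip
\textbf{Notation.} We abbreviate $F(u)=F_{p,q}(u,\G)$, $E(u)=E(u,\G)$ and $\F(\mu)=\F_{p,q}(\mu,\G)$. The graph has $n$ vertices. Its compact core $\K$, the union of the vertices and the bounded edges, is connected and has length $\ell\ge0$. Constants $C>0$ depend only on $p,q,\G$. We set
\[
\alpha=\frac2{6-p},\qquad\beta=\frac{p-2}{6-p}=2\alpha-1,\qquad
\eps=\eps(\mu)=\mu^{\alpha q-(2\beta+1)}=\mu^{\frac{2q-p-2}{6-p}}.
\]
Thus Theorem \ref{thm:main} asserts existence when $\eps$ is large and non--existence when $\eps$ is small. Since $F(|u|)\le F(u)$, minimizing sequences and ground states will be taken nonnegative.

\section{Preliminaries}\label{sec:prel}

\subsection{Completing the square}
For $M>0$ and $0\le t\le M$, define
\[
k=\sqrt{2/p}\;M^{\frac p2-1},\qquad \psi(t)=kt\sqrt{1-(t/M)^{p-2}},\qquad\Psi(t)=\int_0^t\psi(s)\,ds,
\]
and let $a=\int_0^1s\sqrt{1-s^{p-2}}\,ds$. Since $\Psi(t)=kt^2\int_0^1s\sqrt{1-(st/M)^{p-2}}\,ds$, we have
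\begin{equation}\label{eq:Psi}
\psi(t)\le kt,\qquad akt^2\le\Psi(t)\le\tfrac12kt^2,\qquad\Psi(M)=akM^2.
\end{equation}
Given a nonnegative $u\in H^1_\mu(\G)$, we always take $M=\max_\G u$, and we put
\[
m=\max_{V}u,\qquad J(A)=\frac12\int_A\big(|u'|^2+\psi(u)^2\big)\,dx\ge0,\qquad D(u)=J(\G)-2\Psi(M).
\]
As $\frac12\psi(t)^2=\frac12k^2t^2-\frac1pt^p$, we obtain the identity
\[
E(u)=g_\mu(M)+D(u),\qquad
g_\mu(M):=2\Psi(M)-\frac{k^2\mu}2=2a\sqrt{2/p}\;M^{\frac p2+1}-\frac\mu pM^{p-2}.
\]
Because $0<p-2<\frac p2+1$, the function $g_1$ has a negative minimum $-\theta$, attained at some $M_1>0$. Moreover $g_\mu(\mu^\alpha s)=\mu^{2\beta+1}g_1(s)$. Hence $g_\mu$ is minimal at $M_1\mu^\alpha$, and
\begin{equation}\label{eq:lower}
E(u)\ge-\theta\mu^{2\beta+1}+D(u).
\end{equation}
For an edge $e$, let $B(e)$ be the sum of $\Psi(u(\vv))$ over the ends $\vv$ of $e$. This sum has one term for a half--line and two terms for a bounded edge, loops included.

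\begin{lemma}\label{lem:edge}
Let $u\in H^1_\mu(\G)$ be nonnegative, and let $e_0$ be an edge on which $u$ attains $M$. Then
\begin{itemize}
\item[(a)] $J(e)\ge B(e)$ if $e$ is a half--line, and $J(e)\ge B(e)-2\Psi(\min_eu)$ if $e$ is bounded;
\item[(b)] $J(e_0)\ge2\Psi(M)-B(e_0)$;
\item[(c)] if $m=0$, then $D(u)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
On each edge,
\[
J(e)=\int_e|(\Psi\circ u)'|\,dx+\frac12\int_e\big(|u'|-\psi(u)\big)^2dx.
\]
The first integral is the total variation of $\Psi\circ u$, and $\Psi\circ u\to0$ at infinity on half--lines. This gives (a) and (b). If $m=0$, it also gives $D(u)\ge\frac12\int_{e_0}(|u'|-\psi(u))^2dx$. Were this zero, we would have $|u'|\le ku$ a.e.\ on $e_0$. Since $u$ vanishes at an end of $e_0$, Gronwall's lemma would yield $u\equiv0$ on $e_0$, contradicting $M>0$.
\end{proof}

The number $-\theta\mu^{2\beta+1}$ is the energy of the usual soliton, as we now check.

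\begin{lemma}\label{lem:sol}
Let $M=M_1\mu^\alpha$ and $\phi(x)=M\sech^{\frac2{p-2}}\big(\frac{p-2}2kx\big)$. Then $\phi\in H^1_\mu(\R)$ and $E(\phi,\R)=-\theta\mu^{2\beta+1}$. On every non--compact graph,
\begin{equation}\label{eq:upper}
\F(\mu)\le-\theta\mu^{2\beta+1}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating, we find $|\phi'|=\psi(\phi)$. Hence
\[
\|\phi\|_2^2=2\int_0^M\frac{t^2\,dt}{\psi(t)}=\frac{2bM^2}k,\qquad b:=\int_0^1\frac{s\,ds}{\sqrt{1-s^{p-2}}}.
\]
An integration by parts gives $a=\frac{p-2}4(b-a)$, that is, $(p+2)a=(p-2)b$. The condition $g_\mu'(M)=0$ reads $(p+2)akM^2=\frac{p-2}2k^2\mu$, so $\|\phi\|_2^2=\mu$. From $|\phi'|=\psi(\phi)$ we also get $D(\phi)=0$, whence $E(\phi,\R)=g_\mu(M)=-\theta\mu^{2\beta+1}$. For \eqref{eq:upper}, approximate $\phi$ in $H^1(\R)$ by compactly supported functions of mass $\mu$, and place them on a half--line of $\G$.
\end{proof}

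\subsection{A priori bounds and an existence criterion}

\begin{lemma}\label{lem:height}
On a non--compact graph, $\F(\mu)$ is finite and minimizing sequences are bounded in $H^1(\G)$. If $\eps(\mu)\le1$, every nonnegative ground state satisfies $C^{-1}\mu^\alpha\le M\le C\mu^\alpha$.
\end{lemma}

\begin{proof}
Let $u\in H^1_\mu(\G)$ be nonnegative. Integrating $(u^2)'$ along a simple path from a maximum point to infinity gives $M^2\le2\sqrt\mu\,\|u'\|_2$. With $s=M\mu^{-\alpha}$, it follows that
\[
F(u)\ge\frac12\|u'\|_2^2-\frac\mu pM^{p-2}-\frac nqM^q
\ge\mu^{2\beta+1}\Big(\frac{s^4}8-\frac{s^{p-2}}p-\frac nq\,\eps s^q\Big).
\]
The exponents $p-2$ and $q$ lie in $(0,4)$. So $F$ is bounded below, and an upper bound on $F(u)$ bounds first $M$ and then $\|u'\|_2$. For a ground state the bracket is at most $-\theta$ by \eqref{eq:upper}. When $\eps\le1$, this confines $s$ to a fixed compact subset of $(0,+\infty)$.
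\end{proof}

Since $p,q>2$, we have $F(tu)\le t^2F(u)$ for $t\ge1$. Therefore
\begin{equation}\label{eq:sub}
F(u)\ge\frac\nu\mu\,\F(\mu)\qquad\text{whenever }\nu=\|u\|_2^2\le\mu.
\end{equation}

\begin{proposition}\label{prop:crit}
If $\G$ is non--compact and $\F(\mu)<-\theta\mu^{2\beta+1}$, ground states at mass $\mu$ exist.
\end{proposition}

\begin{proof}
Take a minimizing sequence $u_j$ converging to some $u$ weakly in $H^1(\G)$ and locally uniformly. Let $\nu=\|u\|_2^2\le\mu$ and $w_j=|u_j-u|$. Then $w_j$ is bounded in $H^1(\G)$, tends to $0$ on $V$, and $\|w_j\|_2^2\to\mu-\nu$. The Brezis--Lieb lemma \cite{BL} states that $\|u_j\|_p^p-\|u_j-u\|_p^p\to\|u\|_p^p$ if $u_j$ is bounded in $L^p$ and $u_j\to u$ a.e. Together with weak convergence, it gives
\[
F(u_j)=F(u)+E(w_j)+o(1).
\]
If $w_j\not\equiv0$, Lemma \ref{lem:edge}(b) and \eqref{eq:Psi} give $D(w_j)\ge-km^2$, with $k$ and $m$ computed for $w_j$. Here $k$ is bounded and $m\to0$, so \eqref{eq:lower} yields $E(w_j)\ge-\theta(\mu-\nu)^{2\beta+1}+o(1)$. Using \eqref{eq:sub},
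\[
\F(\mu)\ge F(u)-\theta(\mu-\nu)^{2\beta+1}\ge\frac\nu\mu\,\F(\mu)-\frac{\mu-\nu}\mu\,\theta\mu^{2\beta+1}.
\]
As $\F(\mu)<-\theta\mu^{2\beta+1}$, this forces $\nu=\mu$. The first inequality then shows that $u$ is a ground state.
\end{proof}

\section{Existence results: first half of the proof of Theorem \ref{thm:main}}\label{sec:ex}

One test function covers both ranges of $q$.

\begin{proposition}\label{prop:ex}
On every non--compact graph, ground states at mass $\mu$ exist if $\eps(\mu)$ is large enough.
\end{proposition}

\begin{proof}
Fix $\vv\in V$, and let $u(x)=A\exp(-\mu^\beta\operatorname{dist}(x,\vv))$, where $A>0$ is chosen so that $u$ has mass $\mu$. Each edge consists of at most two intervals on which the distance from $\vv$ has slope $1$ or $-1$. Hence $\|u'\|_2^2=\mu^{2\beta+1}$ and, if $\G$ has $h$ edges,
\[
\mu\le2hA^2\int_0^{\infty}e^{-2\mu^\beta t}\,dt=hA^2\mu^{-\beta}.
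\]
Thus $A^2\ge\mu^{2\alpha}/h$, and
\[
F(u)\le\frac12\mu^{2\beta+1}-\frac{A^q}q\le\mu^{2\beta+1}\Big(\frac12-\frac{\eps}{q\,h^{q/2}}\Big).
\]
For large $\eps$, Proposition \ref{prop:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: existence]
We have $\eps\to+\infty$ as $\mu\to0$ if $q<\frac p2+1$, and as $\mu\to+\infty$ if $q>\frac p2+1$. Apply Proposition \ref{prop:ex}.
\end{proof}

\section{Non--existence results: end of the proof of Theorem \ref{thm:main}}\label{sec:nonex}

The next two lemmas bound $D(u)$ from below for a nonnegative $u\in H^1_\mu(\G)$, which need not be a minimizer. The first serves for small masses and the second for large ones.

\begin{lemma}\label{lem:small}
If $\G$ has at least $3$ half--lines and $9\ell k\le a$, then $D(u)\ge\frac a2km^2$.
\end{lemma}

\begin{proof}
Let $\lambda=\min_\K u$ and $\Lambda=\max_\K u\ge m$. We apply Lemma \ref{lem:edge} to three half--lines. If $M=\Lambda$, they give $J(\G\setminus\K)\ge3\Psi(\lambda)$. If $M>\Lambda$, then $e_0$ is a half--line, and together with two others it gives $J(\G\setminus\K)\ge2\Psi(M)-\Psi(\Lambda)+2\Psi(\lambda)$. In both cases,
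\[
D(u)\ge J(\K)+\Psi(\Lambda)-3\big(\Psi(\Lambda)-\Psi(\lambda)\big).
\]
Since $\K$ is connected, $\Lambda-\lambda\le\int_\K|u'|\,dx\le\sqrt{2\ell J(\K)}$. By \eqref{eq:Psi} and Young's inequality,
\[
3\big(\Psi(\Lambda)-\Psi(\lambda)\big)\le3k\Lambda\sqrt{2\ell J(\K)}\le J(\K)+\tfrac92\ell k^2\Lambda^2.
\]
Hence $D(u)\ge(a-\frac92\ell k)k\Lambda^2\ge\frac a2km^2$.
\end{proof}

\begin{lemma}\label{lem:large}
Let all vertices of $\G$ have degree at least $3$, and let {\rm(L)} hold. Set $\kappa=1-2^{2-p}$. If every bounded edge $e$ has length
\[
|e|\ge\max\Big\{\frac{8\mu}{M^2},\frac{12}{\kappa k}\Big\},
\]
then $D(u)\ge\frac a4km^2$.
\end{lemma}

\begin{proof}
We first show that $J(e)\ge\frac34B(e)$ for every edge $e$. For half--lines this follows from Lemma \ref{lem:edge}(a). Let $e$ be bounded, and let $\sigma=\min_eu$. The set $\{u>M/2\}$ has measure at most $4\mu/M^2\le|e|/2$, and on the rest of $e$ we have $\psi(u)^2\ge\kappa k^2\sigma^2$. Therefore
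\[
J(e)\ge\tfrac14|e|\,\kappa k^2\sigma^2\ge3k\sigma^2\ge6\Psi(\sigma).
\]
Lemma \ref{lem:edge}(a) now gives $J(e)\ge B(e)-\frac13J(e)$, as claimed.

Let $j_\vv\in\{0,1,2\}$ be the number of ends of $e_0$ at the vertex $\vv$. Using Lemma \ref{lem:edge}(b) on $e_0$ and the claim on the other edges, we get
\[
D(u)\ge\frac34\sum_{e\ne e_0}B(e)-B(e_0)=\frac14\sum_{\vv\in V}\big(3\deg\vv-7j_\vv\big)\Psi(u(\vv)).
\]
Each coefficient $3\deg\vv-7j_\vv$ is at least $1$. Indeed $\deg\vv\ge3$, and if $j_\vv=2$ then $e_0$ is a loop at $\vv$, so $\deg\vv\ge5$. Hence $D(u)\ge\frac14\Psi(m)\ge\frac a4km^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}: non--existence]
Let $\mu$ be large in case (i), where (L) is assumed, and small in case (ii). In both cases $\eps$ is as small as we wish. Suppose that $u\ge0$ is a ground state. By Lemma \ref{lem:height},
\[
C^{-1}\mu^\beta\le k\le C\mu^\beta,\qquad \mu/M^2\le C\mu^{-\beta},\qquad M^{q-2}\le C\eps k.
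\]
So Lemma \ref{lem:large} applies in case (i), and Lemma \ref{lem:small} in case (ii). Also $F(u)\le-\theta\mu^{2\beta+1}$ by \eqref{eq:upper}, and then \eqref{eq:lower} gives $D(u)\le\frac nqm^q$. Altogether,
\[
\frac a4km^2\le D(u)\le\frac nqM^{q-2}m^2\le C\eps km^2.
\]
Once $C\eps<a/4$, this implies $m=0$ and $D(u)=0$, contradicting Lemma \ref{lem:edge}(c). Finally, decreasing $\underline\mu$ if necessary, we have $\underline\mu\le\overline\mu$.
\end{proof}

\section{Metric results: proof of Theorem \ref{thm:loop}}\label{sec:metr}

\begin{proof}[Proof of Theorem \ref{thm:loop}]
Let $\vv$ be the vertex of the loop, and let $\phi$, $M$, $k$ be as in Lemma \ref{lem:sol}. Then $M$ and $k$ are constant multiples of $\mu^\alpha$ and $\mu^\beta$, and
\[
Me^{-k|x|}\le\phi(x)\le CMe^{-k|x|}.
\]
Put $\delta=\phi(2L)$ and $w=(\phi-\delta)_+$, an even function supported in $[-2L,2L]$. We lay $w$ along the loop and the two adjacent edges. On the loop, identified with $[-L/2,L/2]$, set $u=w$. On each of the other two edges at $\vv$, with coordinate $x$ starting from $\vv$, set $u(x)=w(L/2+x)$. Elsewhere set $u=0$. These two edges have length at least $3L/2$, so $u\in H^1(\G)$, $E(u)=E(w,\R)$ and $0<\|u\|_2^2=\|w\|_2^2\le\mu$.

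We have $|w'|\le|\phi'|$ and, by convexity, $w^p\ge\phi^p-p\delta\phi^{p-1}$. Hence
\[
E(u)\le E(\phi,\R)+\delta\int_\R\phi^{p-1}dx\le-\theta\mu^{2\beta+1}+C\frac{M^p}ke^{-2kL}.
\]
For large $\mu$ we also have $u(\vv)=\phi(L/2)-\delta\ge\frac12Me^{-kL/2}$, so that
\[
F(u)\le-\theta\mu^{2\beta+1}+C\frac{M^p}ke^{-2kL}-\frac{M^q}{2^qq}e^{-qkL/2}.
\]
Since $q<4$, the last term dominates the middle one as $\mu\to+\infty$. Thus $F(u)<-\theta\mu^{2\beta+1}<0$ for all large $\mu$. By \eqref{eq:sub}, $\F(\mu)\le F(u)$, and Proposition \ref{prop:crit} provides a ground state.
\end{proof}

\end{document}
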